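\documentclass[runningheads]{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[breaklinks]{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\RMin}{\textnormal{\textsc{RMinQ}}}
\newcommand{\RMax}{\textnormal{\textsc{RMaxQ}}}
\newcommand{\RSS}{\textnormal{\textsc{RMaxSSQ}}}
\newcommand{\SufMin}{\textnormal{\textsc{Suffix-Minima}}}
\newcommand{\PreMax}{\textnormal{\textsc{Prefix-Maxima}}}
\newcommand{\Select}{\textnormal{\textsc{Select}}}

\title{A Simple Encoding of Range Maximum-Sum Segment Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\pagestyle{plain}
\maketitle

\begin{abstract}
Given an array $A$ of $n$ numbers of either sign, a \emph{range
maximum-sum segment query} specifies a range $[i,j]$ and asks for the
endpoints of its subrange of largest sum.  Gawrychowski and
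Nicholson~[CPM~2015] proved that these queries can be answered in
constant time, without access to $A$, from an encoding of $12n+o(n)$
bits that takes linear time to build.  We give a short proof of their
theorem, which also lowers the bound to $11n+o(n)$ bits.  We list at
most $2n$ subranges in such an order that those worth considering for
a query are consecutive.  One range maximum query on the list then
selects the answer.
\end{abstract}

\section{Introduction}

When a range query asks only for positions in an array, it can often be
answered from far fewer bits than the array itself occupies.  A data
structure that does so, with no access to the array, is called an
\emph{encoding}.  The standard example is due to Fischer and
Heun~\cite{FH11}: $2n+o(n)$ bits suffice to locate the maximum of any
range in constant time.\footnote{We work in the word-RAM with
$\Theta(\log n)$-bit words.  Bounds on construction time count
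additions, subtractions and comparisons of numbers as unit-cost
operations.}

In this paper we look at \emph{range maximum-sum segment queries},
which ask for the subrange of $A[i,j]$ with the largest sum.  Chen and
Chao~\cite{CC07} answered them in constant time using $\Theta(n)$
words.  Their algorithm narrows the choice to two subranges and then
compares the two sums, a step that is not available once the numbers
have been discarded.  The main theorem of Gawrychowski and
Nicholson~\cite[Theorem~1]{GN15} is that $12n+o(n)$ bits nevertheless
suffice, with constant query time and linear construction time.  Later
work has treated other variants of the problem~\cite{S18,JK26}, but we
know of no other proof of this theorem.

The proof in~\cite{GN15} simulates the algorithm of Chen and Chao, and
relies on their structural lemmas.  It records the outcome of the final
comparison by giving each candidate subrange a pointer to a ``left
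sibling''.  It then shows that the candidates and the pointers form two
one-page graphs, matches the edges of one graph with those of the
other, and stores both succinctly.  The pointers are computed by an
amortized algorithm that maintains a stack of stacks.

Our proof, presented in Section~\ref{sec:rmss}, leaves all comparisons
between sums to an ordinary range maximum encoding.  The main idea is
to take, for each position, the longest ``climb'' of the cumulative
sums that starts there and the longest one that ends there, and to file
each of them under its \emph{other} endpoint.  In the resulting array,
the climbs that compete for a query form a contiguous window.  This
fact, Lemma~\ref{lem:window}, is the only structural lemma we need.
There are no left siblings or one-page graphs, and no result
from~\cite{CC07} or~\cite{GN15} is used: we take as given only the
standard succinct representations of trees and bit vectors.  The
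construction, presented in Section~\ref{sec:construction}, is a bucket
sort.

Several ingredients come from earlier work.  Up to the handling of
ties, climbs are the local maximum-sum segments studied by Ruzzo and
Tompa~\cite{RT99} and by Sakai~\cite{S18}, and the longest climbs
ending at each position are the candidates of Chen and Chao.  Finding
endpoints by range minimum and maximum queries on the cumulative sums
also goes back to~\cite{CC07}.  What we add is the ordering, and the
observation that it turns a query into a window.

\section{Notation and Definitions}

For an array $B$ over a totally ordered set, $\RMin(B,l,r)$ and
$\RMax(B,l,r)$ denote the positions of the \emph{rightmost} minimum and
the \emph{rightmost} maximum of $B[l,r]$.  We also count the suffix
minima and the prefix maxima of a range:
\begin{align*}
\SufMin(B,l,r) &= |\{k\in[l,r] : \RMin(B,k,r)=k\}|,\\
\PreMax(B,l,r) &= |\{k\in[l,r] : \RMax(B,l,k)=k\}|.
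\end{align*}

Let $A[1,n]$ be the input, and let $C[k]=A[1]+\dots+A[k]$ for
$0\le k\le n$.  A \emph{pair} $(a,b)$, where $0\le a<b\le n$, stands
for the subrange $[a+1,b]$ of $A$.  Its \emph{score} is the sum of that
subrange, $C[b]-C[a]$.  The pair is \emph{inside} $[l,r]$ if
$l\le a<b\le r$.  We order pairs lexicographically by
$(C[b]-C[a],\,b,\,a)$, and call the larger of two pairs \emph{better}.

The query $\RSS(A,i,j)$ returns the range $[a+1,b]$, where $(a,b)$ is
the best pair inside $[i-1,j]$, provided that its score is positive.
Otherwise $A[i,j]$ has no positive entry, and the query returns the
empty range.  Thus, as in~\cite{GN15}, a tie goes to the range ending
furthest to the right, and then to the shortest such
range.\footnote{To give length priority over position, subtract a
symbolic infinitesimal from every entry of $A$.}

A pair $(a,b)$ is a \emph{climb} if $\RMin(C,a,b)=a$ and
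$\RMax(C,a,b)=b$: i.e., if
\[
  C[a] < C[k] \le C[b] \qquad\text{for all } k\in[a+1,b].
\]
In particular, every climb has positive score.  A climb $(a,b)$ is
\emph{right-maximal} if it is the longest climb starting at $a$, and
\emph{left-maximal} if it is the longest climb ending at $b$.  There
are at most $n$ climbs of each of these two kinds.

\section{Preliminary Data Structures}

We use two general-purpose results without proof.

\begin{lemma}[\cite{C96,M96}]
\label{lem:select}
A bit vector $V$ of length $N$ has a representation in $N+o(N)$ bits,
constructible in $\Oh(N)$ time, that returns in constant time the
position $\Select_c(V,k)$ of the $k$-th occurrence of $c\in\{0,1\}$.
\end{lemma}

\begin{lemma}[\cite{NS14}]
\label{lem:tree}
An ordinal tree on $N$ nodes, named by their preorder numbers, has a
representation in $2N+o(N)$ bits that returns in constant time the
depth of a node, its ancestor at a given depth, and the lowest common
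ancestor of two nodes.  It can be constructed in $\Oh(N)$ time from the
balanced parenthesis sequence of the tree.
\end{lemma}

The next lemma is the range minimum encoding of Fischer and Heun, their
\emph{2d-min-heap}.  We include the proof because we also need the
encoding to count.

\begin{lemma}[Based on~\cite{FH11}]
\label{lem:rmq}
An array $B$ of length $N$ has an encoding in $2N+o(N)$ bits,
constructible in $\Oh(N)$ time, that supports $\RMin$ and $\SufMin$ in
constant time.  The same holds for $\RMax$ and $\PreMax$.
\end{lemma}

\begin{proof}
Make the entries distinct by regarding the later of two equal entries
as smaller for the first claim, and as larger for the second.  The
second claim then follows from the first by reversing both the array
and the order on its entries.

For the first, index $B$ from $1$ and put $B[0]=-\infty$.  For
$k=0,\dots,N$, pop from a stack all positions whose values exceed
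$B[k]$, and then push $k$.  Finally, empty the stack.  The pushes and
pops spell the parenthesis sequence of a tree with preorder numbers
$0,\dots,N$, which we store using Lemma~\ref{lem:tree}.  The ancestors
of $r$, including $r$, are the positions on the stack after step $r$:
i.e., the suffix minima of $B[0,r]$.  Those that are less than $l$ were
already on the stack after step $l-1$, so they are exactly the common
ancestors of $l-1$ and $r$.  The others are the suffix minima of
$B[l,r]$.  Hence, if $u$ is the lowest common ancestor of $l-1$ and
$r$, then $\SufMin(B,l,r)=\mathrm{depth}(r)-\mathrm{depth}(u)$, and
$\RMin(B,l,r)$ is the ancestor of $r$ at depth $\mathrm{depth}(u)+1$.
\qed
\end{proof}

\section{\label{sec:rmss}Encoding Range Maximum-Sum Segment Queries}

We first define an array $W$ of climbs.  We then reduce a query to a
range maximum query on $W$, and finally count the bits that this
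reduction needs.

\subsection{The \texorpdfstring{$W$}{W} Array}

For $k\in[1,n]$, let the \emph{block} $W_k$ be the list consisting of
\begin{enumerate}
\item the left-maximal climbs $(k-1,b)$, in increasing order of $b$,
  followed by
\item the right-maximal climbs $(a,k)$, in increasing order of $a$.
\end{enumerate}
Note that every climb $(a,b)$ in $W_k$ satisfies $a<k\le b$.  Let $W$
be the concatenation $W_1W_2\cdots W_n$, so that $|W|\le 2n$.  A climb
that is maximal in both senses appears twice.  We write
$e(k)=|W_1|+\dots+|W_k|$ for the position at which the $k$-th block
ends, with $e(0)=0$.  See Figure~\ref{fig:example} for an example.

\begin{figure}[t]
\centering
\setlength{\tabcolsep}{2.5pt}
\begin{tabular}{l|cc|cc|cc|cc|cc}
block & \multicolumn{2}{c|}{$W_1$} & \multicolumn{2}{c|}{$W_2$}
      & \multicolumn{2}{c|}{$W_4$} & \multicolumn{2}{c|}{$W_6$}
      & \multicolumn{2}{c}{$W_7$}\\ \hline
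climb & (0,1) & (0,2) & (0,2) & \textbf{(1,2)} & \textbf{(3,4)}
      & \textbf{(3,4)} & \textbf{(5,6)} & (5,7) & (5,7) & (6,7)\\
score & 2 & 5 & 5 & \textbf{3} & \textbf{4} & \textbf{4} & \textbf{1}
      & 6 & 6 & 5
\end{tabular}
\caption{\label{fig:example}The array $W$ for $A=(2,3,-6,4,-5,1,5)$,
where $C=(0,2,5,-1,3,-2,-1,4)$.  The blocks $W_3$ and $W_5$ are empty.
On the query $[2,6]$, Algorithm~\ref{alg:query} finds $x=2$, $y=5$ and
$\lambda=\rho=1$.  The window is shown in bold, and the answer is
$[4,4]$.}
\end{figure}

\subsection{Answering Queries using \texorpdfstring{$W$}{W}}

The query procedure is Algorithm~\ref{alg:query}.  It begins by
locating the maximum and the minimum of $C$ in the query range.  If the
minimum comes first, these two positions give the answer.  Otherwise,
it searches the subarray $W[s,t]$, which we call the \emph{window} of
the query.

\begin{algorithm}
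\caption{Answering $\RSS(A,i,j)$.}
\label{alg:query}
\begin{algorithmic}[1]
\State $l\gets i-1$; \quad $r\gets j$
\State $x\gets\RMax(C,l,r)$; \quad $y\gets\RMin(C,l,r)$
\State \label{step:easy}\textbf{if} $y<x$ \textbf{then return} $[y+1,x]$
\State $\lambda\gets\SufMin(C,l,x)-1$; \quad
       $\rho\gets\PreMax(C,y,r)-1$
\State $s\gets e(x)-\lambda+1$; \quad $t\gets e(y)+\rho$
\State \label{step:empty}\textbf{if} $s>t$ \textbf{then return} the
       empty range
\State \label{step:block}$k\gets$ the index of the block containing
       position $\RMax(W,s,t)$
\State \label{step:final}\textbf{return}
       $[\RMin(C,l,k-1)+1,\ \RMax(C,k,r)]$
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:window}
In the notation of Algorithm~\ref{alg:query}, suppose that $x\le y$.
Then every climb in the window is inside $[l,r]$.  Moreover, if the
best pair inside $[l,r]$ has positive score, then it is in the window.
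\end{lemma}

\begin{proof}
Every climb $(a,b)$, whether or not it is inside $[l,r]$, satisfies
\begin{align}
x<b\le r &\implies x<a, \label{eq:x}\\
l\le a<y &\implies b<y. \label{eq:y}
\end{align}
Indeed, in~\eqref{eq:x} we have $C[x]>C[b]$, as $x$ is the rightmost
maximum, so $x\notin[a,b]$.  In~\eqref{eq:y} we have $C[y]\le C[a]$, so
$y\notin[a+1,b]$.

The window consists of three parts, any of which may be empty.
\begin{enumerate}
\item \emph{The last $\lambda$ entries of $W_x$.}  For $l\le a<x$, the
  pair $(a,x)$ is a climb exactly when $\RMin(C,a,x)=a$, so there are
  $\lambda$ such climbs.  Each is right-maximal: a climb $(a,b)$ with
  $b>x$ would have $b<y$ by~\eqref{eq:y}, and then $x<a$
  by~\eqref{eq:x}, a contradiction.  By the order within $W_x$, this
  part therefore consists of all the climbs inside $[l,r]$ that end
  at~$x$.
\item \emph{The blocks $W_{x+1},\dots,W_y$.}  A climb in these blocks
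  either ends in $[x+1,y]$ or starts in $[x,y-1]$.  By~\eqref{eq:x}
  or~\eqref{eq:y}, respectively, it is inside $[x,y]$.
\item \emph{The first $\rho$ entries of $W_{y+1}$.}  For $y<b\le r$,
  the pair $(y,b)$ is a climb exactly when $\RMax(C,y,b)=b$, so there
  are $\rho$ such climbs.  Each is left-maximal: a climb $(a,b)$ with
  $a<y$ would have $x<a$ by~\eqref{eq:x}, and then $b<y$
  by~\eqref{eq:y}, a contradiction.  This part therefore consists of
  all the climbs inside $[l,r]$ that start at~$y$.
\end{enumerate}
This proves the first claim.

Now let $(a,b)$ be the best pair inside $[l,r]$, and suppose that
$C[a]<C[b]$.  It is a climb: for $a<k<b$, the pair $(k,b)$ would be
better if $C[k]\le C[a]$, and $(a,k)$ would be better if $C[k]>C[b]$.
We have $b\ge x$, as otherwise $(a,x)$ would be better, and $a\le y$,
as otherwise $(y,b)$ would be better.  If $b=x$ or $a=y$, then $(a,b)$
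is in the first or the third part.  In the remaining case $x<b$ and
$a<y$.  By~\eqref{eq:y}, every climb starting at $a$ ends before $y$,
and so is inside $[l,r]$.  Of two climbs starting at $a$ the longer is
the better, so $(a,b)$ is right-maximal.  It thus belongs to $W_b$,
which is in the second part because $x<b<y$.  \qed
\end{proof}

\begin{lemma}
\label{lem:correct}
Algorithm~\ref{alg:query} returns $\RSS(A,i,j)$.
\end{lemma}

\begin{proof}
We use one observation twice.  Among the pairs $(a,b)$ with
$l\le a<k\le b\le r$, for a fixed $k$, the two endpoints can be chosen
independently, so the best is
\begin{equation}
\label{eq:split}
  \bigl(\RMin(C,l,k-1),\ \RMax(C,k,r)\bigr).
\end{equation}

Suppose that $y<x$.  Then $C[l,r]$ is not constant, so the score of
$(y,x)$ is positive.  No pair inside $[l,r]$ has a larger score, and a
pair with the same score ends at a maximum of $C[l,r]$.  Hence the best
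pair ends at $x$, and by~\eqref{eq:split} with $k=x$ it is $(y,x)$.  So
line~\ref{step:easy} is correct.

Suppose that $x\le y$, so that Lemma~\ref{lem:window} applies.  If no
pair inside $[l,r]$ has positive score, then no climb is inside
$[l,r]$.  The window is then empty, and line~\ref{step:empty} returns
the empty range.  Otherwise, the best pair $(a,b)$ inside $[l,r]$ is
the maximum of the window.  Line~\ref{step:block} finds a block $W_k$
containing it, so $a<k\le b$.  By~\eqref{eq:split},
line~\ref{step:final} returns $[a+1,b]$.  \qed
\end{proof}

\subsection{Bounding the Space}

Algorithm~\ref{alg:query} never reads an entry of $A$, $C$ or $W$.  To
run it in constant time, it is enough to store the following.
\begin{enumerate}
\item Both encodings of Lemma~\ref{lem:rmq} for $C$, in $4n+o(n)$ bits.
\item The range maximum encoding of Lemma~\ref{lem:rmq} for $W$, in at
  most $4n+o(n)$ bits.
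\item The bit vector $V=0^{|W_1|}1\,0^{|W_2|}1\cdots0^{|W_n|}1$, in at
  most $3n+o(n)$ bits by Lemma~\ref{lem:select}.  We have
  $e(k)=\Select_1(V,k)-k$ for $k\ge1$, and position $z$ of $W$ lies in
  the block with index $\Select_0(V,z)-z+1$.
\end{enumerate}
Together with Lemma~\ref{lem:correct}, and the construction in the next
section, this gives:

\begin{theorem}
\label{thm:main}
Every array $A$ of $n$ numbers has an encoding of at most $11n+o(n)$
bits from which $\RSS(A,i,j)$ can be computed in constant time, for all
$1\le i\le j\le n$, without access to $A$.  The encoding can be
constructed in $\Oh(n)$ time.
\end{theorem}

\begin{remark}
We have not tried to optimize the constant.  Gawrychowski and
Nicholson~\cite{GN15} mention, without details, two technical
refinements (one due to Raman) that would bring theirs from $12$ to
$9$.  They also prove a lower bound of $1.89113n-\Theta(\log n)$ bits.
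We do not address this gap.
\end{remark}

\section{\label{sec:construction}Constructing the
\texorpdfstring{$W$}{W} Array}

Two pairs can be compared in constant time using $C$.  By
Lemmas~\ref{lem:select} and~\ref{lem:rmq}, it therefore remains only to
write down the blocks of $W$ in linear time.

Build the two encodings for $C$ first.  Let $a^+$ be the first position
after $a$ with $C[a^+]\le C[a]$, or $n+1$ if there is none.  Let $b^-$
be the last position before $b$ with $C[b^-]>C[b]$, or $-1$ if there is
none.  These are the positions that pop $a$ and $b$ in the two stack
scans of Lemma~\ref{lem:rmq}, so we can record them along the way.

A pair $(a,b)$ is a climb exactly when $b<a^+$ and $\RMax(C,a,b)=b$, or
equivalently when $a>b^-$ and $\RMin(C,a,b)=a$.  Hence the
right-maximal climb starting at $a$ and the left-maximal climb ending
at $b$ are, respectively,
\[
  \bigl(a,\ \RMax(C,a,a^+-1)\bigr)
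  \qquad\text{and}\qquad
  \bigl(\RMin(C,b^-+1,b),\ b\bigr),
\]
where equal endpoints mean that there is no such climb.

Start with $n$ empty blocks.  For $b=1,\dots,n$, append the
left-maximal climb $(a,b)$, if there is one, to $W_{a+1}$.  Then, for
$a=0,\dots,n-1$, append the right-maximal climb $(a,b)$, if there is
one, to $W_b$.  Each step takes constant time, and every block ends up
in the required order.  This completes the proof of
Theorem~\ref{thm:main}.

\begin{thebibliography}{9}

\bibitem{CC07}
Chen, K.Y., Chao, K.M.: On the range maximum-sum segment query problem.
Discrete Applied Mathematics 155(15), 2043--2052 (2007)

\bibitem{C96}
Clark, D.R.: Compact Pat Trees. Ph.D. thesis, University of Waterloo
(1996)

\bibitem{FH11}
Fischer, J., Heun, V.: Space-efficient preprocessing schemes for range
minimum queries on static arrays. SIAM Journal on Computing 40(2),
465--492 (2011)

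\bibitem{GN15}
Gawrychowski, P., Nicholson, P.K.: Encodings of range maximum-sum
segment queries and applications. In: Proc. CPM (2015). arXiv:1410.2847

\bibitem{JK26}
Jo, S., K{\"o}ppl, D.: Indexing range maximum-sum segment queries with
offsets. In: Proc. SWAT. LIPIcs, vol.~370, article~23 (2026).
arXiv:2607.18739

\bibitem{M96}
Munro, J.I.: Tables. In: Proc. FSTTCS. LNCS, vol.~1180, pp. 37--42
(1996)

\bibitem{NS14}
Navarro, G., Sadakane, K.: Fully functional static and dynamic succinct
trees. ACM Transactions on Algorithms 10(3), article~16 (2014).
arXiv:0905.0768, Theorem~1

\bibitem{RT99}
Ruzzo, W.L., Tompa, M.: A linear time algorithm for finding all maximal
scoring subsequences. In: Proc. ISMB, pp. 234--241 (1999)

\bibitem{S18}
Sakai, Y.: A maximal local maximum-sum segment data structure. IEICE
Transactions on Fundamentals E101-A(9), 1541--1542 (2018)

\end{thebibliography}

\end{document}
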